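\documentclass[12pt]{article}
\usepackage{a4wide,latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde\Gamma}
\title{Nilpotent maps admitting trialities but not dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that almost no regular map with a nilpotent automorphism group is invariant under Wilson's trialities, although the number of such maps with at most $2^n$ flags which admit trialities but not dualities is $2^{\Theta(n^2)}$. We also answer a question of Jones and Poulton by constructing an infinite family of these maps, none of which covers any other map admitting trialities but not dualities.
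\end{abstract}

\noindent{\bf Running head:} Nilpotent maps admitting trialities.

\section{Introduction}

Duality and Petrie duality generate a group $\Sigma\cong S_3$ of operations on regular maps. Its elements of order $2$ are called {\sl dualities}, and those of order $3$ {\sl trialities}. Wilson~\cite{Wil} placed a regular map in class I, II, III or IV according as its stabiliser in $\Sigma$ has order $1$, $2$, $3$ or $6$. He found just one dual pair in class~III, and remarked on the apparent rarity of such maps.

Jones and Poulton~\cite{JP} obtained infinitely many, from the groups $L_2(2^{3f})$, from coverings and from parallel products. Leemans and Stokes~\cite{LS} extended the first construction to all the groups $L_2(q^3)$, and Abrams and Ellis-Monaghan~\cite{AE} gave non-regular analogues. These results do not say whether class~III is in fact rare. They also leave open the problem which ends~\cite{JP}. The smallest orientable map in class~III, found by Conder, has an automorphism group of order $2^{11}$, and the problem is to find infinite families with solvable, and preferably nilpotent, groups which are not coverings of other maps in class~III.

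Here we settle both matters for nilpotent maps. In \S 3 we solve the problem of Jones and Poulton with an explicit family, containing one map for each valency $16,32,64,\ldots\,$. In \S\S 4--7 we count. Let $N(n)$ be the number of regular maps with a nilpotent automorphism group and at most $2^n$ flags, and let $N_{\rm III}(n)$ be the number of these in class~III. We show that for some $\delta>0$ and all large $n$,
\[\delta n^2\le\log_2N_{\rm III}(n)\le\Bigl(\frac9{56}+o(1)\Bigr)n^2
\quad{\rm whereas}\quad
\log_2N(n)\ge\Bigl(\frac9{55}-o(1)\Bigr)n^2 .\]
Thus class~III is very large, but its proportion tends to $0$. We have not been able to prove this density statement without assuming nilpotency.

By work of Jones and Thornton~\cite{JT}, this is a problem about the normal subgroups of the free product $V_4*C_2$. Mann~\cite{Mann} and Lubotzky~\cite{Lub} showed that a non-abelian free group has normal subgroup growth of type $x^{\log x}$, and Jaikin-Zapirain~\cite{JZ} gave explicit bounds for $p$-groups. Barnea and Schlage-Puchta~\cite{BSP} showed that even the characteristic subgroups of groups such as $V_4*C_2$, which here give class~IV, have growth of this type. The classes therefore cannot be separated by growth type, and one must compare the constants in the exponents. As in~\cite{Mann,Lub,BSP}, we count chains of normal subgroups for the upper bound, and use large abelian sections for the lower bounds. The new ingredients are a cohomological inequality which takes account of the triality (Lemma~5.1), and a large family of modules (Lemma~6.2).

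\section{Maps}

We use the algebraic description of maps in~\cite{JT,JP}. Let $\Gamma=V*C$, where $V=\{1,a,b,c\}$ is a Klein four-group and $C=\langle t\rangle$ has order $2$. In the notation of~\cite{JP}, $a=R_0$, $b=R_2$ and $t=R_1$. Isomorphism classes of finite regular maps correspond to normal subgroups $M$ of finite index in $\Gamma$. The automorphism group is $G=\Gamma/M$, there are $|G|$ flags, and coverings correspond to inclusions of subgroups. If $M$ is torsion-free then the map has no boundary or free edges; this holds for every map we construct. Its Euler characteristic is then
\begin{equation}
\chi=|G|\Bigl(\frac1{2p}+\frac1{2q}-\frac14\Bigr),
\end{equation}
where $p$ and $q$ are the orders of $ta$ and $tb$ in $G$. If $M\le\Gamma'$ the map is orientable. We call the map {\sl nilpotent\/} if $G$ is nilpotent. Since $G$ is generated by involutions, this means that it is a $2$-group.

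The group $\Sigma$ acts on $\Gamma$ by fixing $t$ and permuting $a,b$ and $c$. Let $\tau=(a,b,c)$ and $\sigma=(b,c)$, and put $\tG=\Gamma\rtimes\langle\tau\rangle$. A map admits trialities if and only if $M$ is normal in $\tG$, and it is then in class~III if and only if $M^\sigma\ne M$. In the nilpotent case each chief factor of $\tG$ between $M$ and $\Gamma$ is centralised by $\Gamma$. It is therefore either the trivial module $\F_2$, or the module $\F_4$ on which $\tau$ acts as a primitive cube root of unity $\omega$.

\begin{lemma}
Let $M$ be a $\tau$-invariant normal subgroup of $2$-power index in $\Gamma$. Then either $M\le\Gamma'$, or $M$ contains $\Gamma'$ and is $\Sigma$-invariant.
\end{lemma}

\noindent{\sl Proof.} The $\tau$-invariant subgroups of $\Gamma/\Gamma'=V\times C$ are $1$, $V$, $C$ and $V\times C$, and these are $\Sigma$-invariant. If $M\not\le\Gamma'$ then $M\Gamma'$ contains $V$ or $C$. Hence $M\gamma_3(\Gamma)$ contains each $[t,v]$ with $v\in V$, and so contains $\Gamma'$. The nilpotent group $\Gamma/M$ is therefore abelian. \hfill$\square$

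\medskip

Logarithms are to base $2$, and dimensions are over $\F_2$ unless we say otherwise. We will need some standard facts about the dimension subgroups $D_j=D_j(F)$ mod~$(2)$ of a free group $F$ of rank $3$ (see~\cite{Laz,DDMS}). They are characteristic subgroups of $2$-power index with trivial intersection, and they satisfy $[D_i,D_j]\le D_{i+j}$ and $D_j^2\le D_{2j}$. The sum of the quotients $D_j/D_{j+1}$ is the free restricted Lie algebra on $H=F/F^2$. It follows that:
\begin{enumerate}
\item $d_j:=\dim D_j/D_{j+1}=3^j/j+O(3^{j/2})$;
\item $\dim D_{j+1}/[D_j,F]D_{j+2}=O(3^{j/2})$;
\item for odd $j$, $D_j/D_{j+1}$ is the Lie power $L_j(H)$, which is a direct summand of $H^{\otimes j}$ as a module for ${\rm Aut}\,F$.
\end{enumerate}

\section{Generalising Conder's example}

The group $\Gamma'$ is free on $x_a,x_b,x_c$, where $x_v=(tv)^2$. Conjugation by $t$ inverts each $x_v$, and
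\[ax_aa=x_a^{-1},\qquad ax_ba=x_a^{-1}x_c,\qquad ax_ca=x_a^{-1}x_b .\]
The group $\Sigma$ permutes the subscripts, here and below. We can identify $L=\Gamma'/\Gamma''$ with a sublattice of index $2$ in $L^*=\Z e_a\oplus\Z e_b\oplus\Z e_c$ by putting $x_a=e_b+e_c$ and so on. Then $t$ acts as $-1$, while $v\in\{a,b,c\}$ fixes $e_v$ and negates the other two basis vectors. Abelian coverings were used in~\cite{ACS} to obtain maps in class~IV. To break the symmetry we go one step further, to the group
\[P=\Gamma'/[\Gamma'',\Gamma'](\Gamma'')^2,\]
whose subgroups we identify with their inverse images in $\Gamma$.

The subgroup $Y=P'$ is central in $P$ and elementary abelian, with basis $y_a=[x_b,x_c]$, $y_b=[x_c,x_a]$, $y_c=[x_a,x_b]$. The element $t$ centralises $Y$, while $a$ transposes $y_b$ and $y_c$ and sends $y_a$ to $y_ay_by_c$. The subgroup of $Y$ fixed by $\Gamma$ is therefore
\[Y_0=\{1,\eta_a,\eta_b,\eta_c\},\qquad \eta_a=y_ay_b,\quad\eta_b=y_by_c,\quad\eta_c=y_cy_a .\]
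Note that $\tau$ permutes the elements $\eta_v$ as it permutes their subscripts, but that $\sigma$ does not.

The square of an element of $P$ is central in $P$, and depends only on the image of that element in $L$. Fix $k\ge2$, choose $m_v\in P$ with image $2e_v\in L$, and put $w_v=m_v^{2^{k-1}}$. Then $\Sigma$ permutes $w_a,w_b,w_c$, and $\Gamma$ sends each $w_v$ to $w_v^{\pm1}$. Define
\[J=\langle w_a\eta_a,\;w_b\eta_b,\;w_c\eta_c\rangle\qquad{\rm and}\qquad G=\Gamma/J .\]
This subgroup $J$ is normal in $\tG$, and it maps isomorphically onto $2^kL^*$. Thus $J\cap Y=1$ and $|G|=8\cdot8\cdot2^{3k-1}=2^{3k+5}$. Since $\sigma$ sends $w_a\eta_a$ to $w_a\eta_c\notin J$, the corresponding map is in class~III.

The images of $m_b$ and $m_c$ differ by an element of $2L$, so these two elements commute. Their product has the same image as $x_a^2$. Hence
\begin{equation}
x_a^{2^k}=w_bw_c\equiv\eta_b\eta_c=\eta_a\pmod J .
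\end{equation}

\begin{lemma}
Every non-trivial $\tau$-invariant normal subgroup of $G$ contains $Y_0$.
\end{lemma}

\noindent{\sl Proof.} Let $N$ be a minimal one. It is central and elementary abelian, so it lies in $\Gamma'/J$ by Lemma~2.1. If $N$ meets $Y$ then $N=Y_0$. Otherwise $N$ is mapped isomorphically onto a simple $\langle\tau\rangle$-submodule of $2^{k-1}L^*/2^kL^*$. It therefore contains an element $g$ with image $2^{k-1}(e_b+e_c)$ or $2^{k-1}(e_a+e_b+e_c)$. We show that $g$ is not central.

In the first case $g=x_a^{2^{k-1}}y$ with $y\in Y$, so $g^tg^{-1}=\eta_a$ by (2). In the second case, if $k=2$ then $g$ has image $x_ax_bx_c$, and $[g,x_a]=y_by_c$. If $k\ge3$ then $g=h_ah_bh_cy$ with $h_v=m_v^{2^{k-2}}$ and $y\in Y$. The element $a$ fixes $h_a$ and inverts $h_b$ and $h_c$, so $g^ag^{-1}=\eta_a\,y^ay$. This is non-trivial, because $y^ay$ is $1$ or $\eta_b$. \hfill$\square$

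\begin{lemma}
Every $\tau$-invariant normal subgroup of $\Gamma$ containing $JY_0$ is $\sigma$-invariant.
\end{lemma}

\noindent{\sl Proof.} The subgroup $JY_0=\langle w_a,w_b,w_c\rangle Y_0$ is $\Sigma$-invariant, and we work modulo it. Each $y_v$ then becomes the same central involution $z$. Let $M$ be a maximal counterexample, and let $N/M$ be a chief factor of $\tG$ with $N\le\Gamma$. By Lemma~2.1 we have $M<\Gamma'$, and then $N\le\Gamma'$. By maximality $N$ is $\sigma$-invariant. Thus $M$ and $M^\sigma$ are the kernels of $\tG$-homomorphisms $f$ and $f\circ\sigma$ from $N$ onto $\F_2$ or $\F_4$.

A homomorphism onto $\F_4$ kills $z$ if $z\in N$, so it factors through the image of $N$ in $L/2^kL^*$. That image has rank at most $3$, so it has at most one $\tau$-invariant subgroup with quotient $\F_4$. Hence $M=M^\sigma$ in this case.

By coprime action, a homomorphism onto $\F_2$ is determined by its restriction to $C_N(\tau)$. The centraliser of $\tau$ in $\Gamma'/JY_0$ is $\langle x,z\rangle$, where $x=x_ax_bx_c$. We have $x^\sigma=xz$ and $x^t=x^{-1}z$. Thus $\sigma$ fixes $g=x^iz^j$ if $i$ is even, and multiplies it by $z$ if $i$ is odd. If $N$ contains such an element $g$ with $i$ odd, then $z=gg^t\in N$ and $f(z)=2f(g)=0$. So $f$ and $f\circ\sigma$ agree on $C_N(\tau)$, and again $M=M^\sigma$. \hfill$\square$

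\begin{thm}
For each $q=2^e\ge16$ there is an orientable nilpotent map in class~III which covers no other map in class~III. It has type $\{q,q\}_q$ and genus $1+q^2(q-4)/16$, and its automorphism group has order $q^3/2$.
\end{thm}

\noindent{\sl Proof.} Take the map corresponding to $J$, with $k=e-2$. By (2), $x_a=(ta)^2$ has order $2^{k+1}$ in $G$. This gives the type, and (1) gives the genus. By Lemmas~3.1 and~3.2, any other regular map which it covers and which admits trialities is in class~IV. \hfill$\square$

\medskip

\noindent{\bf Example 3A.} For $q=16$ we obtain genus $193$ and a group of order $2048$. These are the parameters of Conder's example, reported in~\cite[\S 6]{JP}. The next two maps have genera $1793$ and $15361$.

\section{Maps in class III as central coverings}

The following argument adapts one used for characteristic subgroups in~\cite{BSP}.

\begin{thm}
There is a constant $\delta>0$ such that $N_{\rm III}(n)\ge2^{\delta n^2}$ for all large $n$.
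\end{thm}

\noindent{\sl Proof.} Let $D_j=D_j(\Gamma')$, and choose the largest $j$ coprime to $6$ with $2d_j\le n$. For large $n$ we have $d_j\ge n/200$ and $|\Gamma:D_{j+1}|\le2^n$. Since $3$ does not divide $j$, the element $\tau$ permutes the multihomogeneous components of $U=D_j/D_{j+1}$ without fixing any. Thus $U$ has $d_j/3$ composition factors $\F_4$.

The group $\Gamma$ acts on $U$ through an elementary abelian group of order $8$, so the series $U\ge[U,\Gamma]\ge\cdots$ has at most four non-zero factors. One of them contains $m\ge d_j/12$ copies of $\F_4$. We obtain $\Sigma$-invariant normal subgroups $D_{j+1}\le M_2<M_1\le D_j$ of $\Gamma$, with $M_1/M_2\cong\F_4^m$ centralised by $\Gamma$.

Each $\F_4$-subspace of $M_1/M_2$ gives a nilpotent map admitting trialities. There are at least $4^{i(m-i)}$ subspaces of dimension $i=\lfloor m/2\rfloor$. The involution $\sigma$ inverts $\tau$, so it acts semilinearly, and the subspaces it preserves are those defined over $\F_2$. Fewer than $4\cdot2^{i(m-i)}$ of these have dimension $i$. The others give maps in class~III. \hfill$\square$

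\section{Counting maps with trialities}

If $\tau$ acts on a finite $2$-group $X$, put $\alpha(X)=\log|C_X(\tau)|$ and $\beta(X)=\log|X|-\alpha(X)$. By coprime action, both functions are additive over $\tau$-invariant normal series. Let
\[\psi(\alpha,\beta)=\min\Bigl\{\frac{3\alpha}4,\;\frac\alpha2+\frac\beta4\Bigr\}.\]
This function is superadditive, and non-decreasing in each variable.

\begin{lemma}
Let $A$ be a finite $\F_2\tG$-module, with $\alpha=\alpha(A)$, $\beta=\beta(A)$ and $\theta=\dim A/[A,\Gamma]$. Then, with absolute implied constants,
\[\dim H^1(\tG,\Hom(A,\F_2))\le\frac\beta2+O(\theta),\qquad
\dim H^1(\tG,\Hom(A,\F_4))\le2\psi(\alpha,\beta)+O(\theta).\]
\end{lemma}

\noindent{\sl Proof.} Let $W=A^*\otimes\F_4$, and take dimensions over $\F_4$. A subscript $i\in\Z_3$ will denote the $\omega^i$-eigenspace of $\tau$. Thus $w_i=\dim W_i$ satisfies $w_0=\alpha$ and $w_1=w_2=\beta/2$, and $\dim W^\Gamma=\theta$. Put $h_i=\dim H^1(\Gamma,W)_i$. Since $|\tG:\Gamma|$ is odd, the two numbers to be bounded are $h_0$ and $2h_1$. The Frobenius automorphism transposes the subscripts $1$ and $2$, so every quantity below takes the same value at both.

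Let $\rho_i$ be the rank of $t-1$ on $W_i$, and let $s_i=\dim(W^V)_i$. We have $(t-1)^2=0$ and $W^V\cap W^t=W^\Gamma$, so
\begin{equation}
s_i\le\rho_i+\theta\le\frac{w_i}2+\theta .
\end{equation}
Now $Z^1(\Gamma,W)=Z^1(V,W)\oplus W^t$, and the coboundaries form a copy of $W/W^\Gamma$. Hence
\[h_i\le\dim Z^1(V,W)_i-\rho_i+\theta .\]

The elements $x=a+\omega^2b+\omega c$ and $y=a+\omega b+\omega^2c$ generate the augmentation ideal $I$ of $\F_4V=\F_4[x,y]/(x^2,y^2)$. They map $W_i$ into $W_{i+1}$ and $W_{i-1}$ respectively. Since $Z^1(V,W)=\Hom_V(I,W)$, we can identify $Z^1(V,W)_i$ with the space of pairs
\[(u,v)\in W_{i+1}\times W_{i-1}\quad{\rm such\ that}\quad xu=0,\quad yv=0,\quad yu=xv .\]
The map $(u,v)\mapsto yu$ has kernel of dimension $s_{i+1}+s_{i-1}$. Its image lies in $(W^V)_i$, and so has dimension $p_i\le s_i$. Therefore
\begin{equation}
h_i\le s_{i+1}+s_{i-1}+p_i-\rho_i+\theta .
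\end{equation}
With (3) this gives $h_i\le(w_{i+1}+w_{i-1})/2+4\theta$. This is the required bound for $h_0$, and one of the two bounds for $h_1$.

For the other, note that when $i=1$ the element $v$ lies in $W_0\cap\ker y$, so $p_1\le\dim(W_0\cap\ker y)-s_0$. Similarly $p_2\le\dim(W_0\cap\ker x)-s_0$. These two subspaces intersect in $(W^V)_0$, so $2p_1=p_1+p_2\le w_0-s_0$. Since $s_2=s_1\le\rho_1+\theta$, it follows from (4) and (3) that
\[h_1\le s_0+p_1+2\theta\le\frac{w_0+s_0}2+2\theta\le\frac{3\alpha}4+3\theta .\]
This completes the proof. \hfill$\square$

\medskip

For $S=\F_2$ or $\F_4$, and for a normal subgroup $M$ of $\tG$ contained in $\Gamma$, let $r_S(M)=\dim\Hom_{\tG}(M,S)$. We write $A[2]$ for the $2$-torsion subgroup of an abelian group $A$.

\begin{lemma}
Let $M_2\le M_1\le\Gamma$ be normal subgroups of finite index in $\tG$, with $[M_1,M_1]\le[M_2,\Gamma]$, and let $A=M_1/M_2$. Then
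\[r_S(M_2)\le r_S(M_1)+\dim H^1(\tG,\Hom(A,S))+\dim\Hom_{\tG}(A[2],S).\]
\end{lemma}

\noindent{\sl Proof.} Since $\Gamma$ centralises $S$, every $\tG$-homomorphism $M_2\to S$ kills $M_1'$. Applying $\Hom_{\tG}(-,S)$ to the exact sequence of modules $0\to M_2/M_1'\to M_1/M_1'\to A\to0$ gives
\[r_S(M_2)\le r_S(M_1)+\dim\Ext^1_{\Z\tG}(A,S).\]
Forgetting the action of $\tG$ maps this Ext group to the fixed points of $\tG$ in $\Ext^1_\Z(A,S)\cong\Hom(A[2],S)$. The kernel is $H^1(\tG,\Hom(A,S))$. \hfill$\square$

\medskip

To combine these lemmas we need a series whose factors are abelian and require few generators as modules.

\begin{prop}
Let $M\le\Gamma$ be normal in $\tG$, with $G=\Gamma/M$ a $2$-group of order at most $2^n$. Put $\alpha=\alpha(G)$ and $\beta=\beta(G)$. Then, uniformly in $M$,
\[r_{\F_2}(M)\le\frac\beta2+o(n)\qquad{\rm and}\qquad r_{\F_4}(M)\le2\psi(\alpha,\beta)+o(n).\]
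\end{prop}

\noindent{\sl Proof.} Fix a positive integer $e$, and let $G_i=\gamma_i(G)$. Choose $s_0$, depending only on $e$, so that for $s\ge s_0$ the interval $[2^{s/2},2^{(s+1)/2})$ contains at least $e^2$ integers. In each such interval choose $i=i(s)$ to minimise $\theta_s=\log|G_i:G_{i+1}|$. Then $\sum_s\theta_s\le n/e^2$ and $i(s+1)\le2i(s)-1$.

The group $B_s=G_{i(s)}/G_{i(s+1)}$ is abelian, and $|B_s:[B_s,\Gamma]|\le2^{\theta_s}$. We refine it into the factors
\[2^jB_s/2^{j+1}B_s\quad(0\le j<e)\qquad{\rm and}\qquad 2^eB_s .\]
Write any one of these as $A=M_1/M_2$, where $M\le M_2\le M_1\le\Gamma$. With $i=i(s)$ we have $M_1\le\gamma_i(\Gamma)M$ and $M_2\ge\gamma_{2i-1}(\Gamma)M$. Hence
\[[M_1,M_1]\le\gamma_{2i}(\Gamma)[M,\Gamma]\le[M_2,\Gamma],\]
and Lemma~5.2 applies.

A factor $A$ of the first kind is elementary abelian. It is also a quotient of the module $B_s$, so $\dim A/[A,\Gamma]\le\theta_s$. By Lemma~5.1, its contribution to $r_S(M)$ is at most $\beta(A)/2+O(\theta_s)$ if $S=\F_2$, and at most $2\psi(\alpha(A),\beta(A))+O(\theta_s)$ if $S=\F_4$. The sum of these error terms is $O(e\sum_s\theta_s)=O(n/e)$.

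The factor $2^eB_s$ has rank at most $e^{-1}\log|B_s|$. As $\tG$ is finitely generated, its contribution is at most a constant times this rank. These contributions also sum to $O(n/e)$.

Finally, each $\Gamma/\gamma_i(\Gamma)$ is finite because $\Gamma/\Gamma'$ is. The first term $\gamma_{i(s_0)}(\Gamma)M$ of our series therefore has index, and hence rank, bounded in terms of $e$. Adding the contributions, and using the superadditivity of $\psi$, gives the two bounds with error $O(n/e)+O_e(1)$. Since $e$ is arbitrary, the result follows. \hfill$\square$

\begin{thm}
The number of nilpotent regular maps which admit trialities and have at most $2^n$ flags is at most $2^{(9/56+o(1))n^2}$.
\end{thm}

\noindent{\sl Proof.} Each map subgroup is the last term of a chain $\Gamma=M_0>M_1>\cdots>M_l$ of normal subgroups of $\tG$, with every factor $\F_2$ or $\F_4$. There are at most $2^{n+1}$ possible sequences of factors, so we may fix one. This determines the pairs $(\alpha_j,\beta_j)$ associated with the groups $\Gamma/M_j$. A factor $\F_2$ increases $\alpha$ by $1$, and a factor $\F_4$ increases $\beta$ by $2$. Given $M_j$, there are at most $2^{r_S(M_j)}$ choices for $M_{j+1}$, where $S$ is the next factor.

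Define a continuous function
\[\Phi(\alpha,\beta)=\begin{cases}\frac34\alpha\beta-\frac18\alpha^2&{\rm if}\ \alpha\le\beta,\\[2pt] \frac12\alpha\beta+\frac18\beta^2&{\rm if}\ \alpha\ge\beta.\end{cases}\]
Then $\partial\Phi/\partial\alpha\ge\beta/2$ and $\partial\Phi/\partial\beta=\psi(\alpha,\beta)$. So Proposition~5.3 gives
\[r_S(M_j)\le\Phi(\alpha_{j+1},\beta_{j+1})-\Phi(\alpha_j,\beta_j)+o(n).\]
The logarithm of the number of chains is therefore at most $\Phi(\alpha_l,\beta_l)+o(n^2)$. On the triangle $\alpha,\beta\ge0$, $\alpha+\beta\le n$, the maximum of $\Phi$ is $9n^2/56$, attained at $(3n/7,4n/7)$. \hfill$\square$

\section{Counting regular maps}

We first show that a module with few generators can be realised as a normal subgroup of small index in the automorphism group of a map. It is essential that the constant $100$ in the next lemma does not depend on $\ell$. The use of regular summands of tensor and Lie powers goes back to Bryant and Kov\'acs~\cite{BK1,BK2}. From now on $I$ denotes the augmentation ideal of $\F_2\Gamma$.

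\begin{lemma}
Fix $\ell\ge1$. For all large $k$ there is a torsion-free normal subgroup $M_0$ of $\Gamma$, of $2$-power index at most $2^{100k}$, such that every $k$-generator $\F_2\Gamma$-module annihilated by $I^\ell$ is a $\Gamma$-equivariant quotient of $M_0$.
\end{lemma}

\noindent{\sl Proof.} Map $\Gamma$ onto a dihedral group $Q$ of order $8$, sending $V$ onto a Klein four-group and $t$ to a reflection outside it. The kernel $F$ is free of rank $3$, and the quotient by $F$ of the Bass--Serre tree of $\Gamma$ is the graph $K_{2,4}$. Thus $H=F/F^2$ is the module of even subsets of the four cosets of $\langle t\rangle$ in $Q$. In particular $Q$ acts faithfully on $H$.

It follows that $Q$ has a regular orbit on the $1$-dimensional subspaces of $H^*\otimes\overline\F_2$. Forms of degree $7$ take arbitrary values on eight vectors spanning distinct subspaces. So the sum of the elements of $Q$ does not annihilate $H^{\otimes7}$, and this module has a free summand. A tensor product with a free module is free, so the non-free part of $H^{\otimes j}$ has dimension $O(\lambda^j)$ for some $\lambda<3$. For odd $j$ the same is true of its summand $D_j/D_{j+1}$, where $D_j=D_j(F)$.

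Let $j\ge\ell$ be odd, and put $X=D_j/D_{j+\ell}$. This is a module for the local algebra $\Lambda=\F_2\Gamma/I_F^\ell\,\F_2\Gamma$, where $I_F$ is the augmentation ideal of $\F_2F$. We have $\dim\Lambda=8(1+3+\cdots+3^{\ell-1})$. By the previous paragraph and fact~2 of \S 2, $X$ can be generated by $m=(1+o(1))d_j/8$ elements as $j\to\infty$. By fact~1,
\[\dim X=(1+o(1))\,d_j(1+3+\cdots+3^{\ell-1})=(1+o(1))\,m\dim\Lambda .\]
Hence $X=\Lambda^m/R$ with $\dim R=o(m)$.

Each element of $\Lambda^m=\Lambda\otimes\F_2^m$ lies in $\Lambda\otimes U$ for some subspace $U$ of dimension at most $\dim\Lambda$. So $R\le\Lambda\otimes U$ for some $U$ of dimension $o(m)$. For large $j$, therefore, $X$ has a free quotient of rank at least $d_j/9$. Take the least odd $j$ with $d_j\ge9k$, and put $M_0=D_j$. Then $\log|\Gamma:M_0|\le d_j\le100k$ for large $k$. Every module as in the statement is a quotient of $\Lambda^k$, and hence of $M_0$. \hfill$\square$

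\medskip

The modules we count are built in three stages. The first uses matrices of the same shape as those in~\cite[Theorem~3.2]{JP}, with field elements replaced by non-commuting nilpotent operators. For the other two, recall that if $W=\Hom_{\F_2}(A_1,A_2)$ then the actions of $\Gamma$ on $A_1\oplus A_2$ which make it an extension of $A_1$ by the submodule $A_2$ correspond to the elements of $Z^1(V,W)\oplus Z^1(C,W)$. Moreover
\begin{equation}
\dim Z^1(C,W)=\dim W^t\ge\tfrac12\dim W .
\end{equation}

\begin{lemma}
Let $\ell\ge3$ and $k\ge1$, and put $u=\ell k$. There are at least $2^{1980u^2-O(uk)}$ isomorphism classes of $\F_2\Gamma$-modules of dimension $110u$ which are generated by $38k$ elements and annihilated by $I^{5\ell}$. The implied constant is absolute.
\end{lemma}

\noindent{\sl Proof.} {\sl Stage 1.} Let $E=E_1\oplus\cdots\oplus E_\ell$, where each $E_i$ has dimension $30k$. Fix an endomorphism $X$ of $E$ which maps $E_i$ isomorphically onto $E_{i+1}$, with $E_{\ell+1}=0$. Let $Y$ be any endomorphism mapping each $E_i$ into $\bigoplus_{j>i}E_j$. Make $K=E\oplus E$ into a $\Gamma$-module by
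\[(a-1)(p,q)=(0,Xp),\qquad(b-1)(p,q)=(0,Yp),\qquad(t-1)(p,q)=(q,0).\]
It has dimension $60u$, is generated by $30k$ elements, and is annihilated by $I^{2\ell}$. Any submodule on which $V$ acts trivially lies in $\ker X\oplus\ker X$, and so has dimension at most $60k$.

The operators $X$ and $Y$ are the restrictions of $(t-1)(a-1)$ and $(t-1)(b-1)$ to $(t-1)K$. So two choices of $Y$ give isomorphic modules only if they are conjugate under the centraliser of $X$, which has order $2^{O(uk)}$. There are $2^{450u^2-O(uk)}$ choices of $Y$. We therefore obtain at least $2^{450u^2-O(uk)}$ non-isomorphic modules $K$, and we fix one in each class.

\smallskip

{\sl Stage 2.} Let $T$ be a free $\F_2C$-module of dimension $18u$, with $V$ acting trivially. Then $|{\rm Aut}\,T|\le2^{162u^2}$ and $\dim\Hom_{\F_2}(K,T)=1080u^2$. We form extensions $B=K\oplus T$ by taking any cocycle for $C$, together with any linear maps $f,g:E\to T$, and putting
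\[(a-1)(p,q,r)=(0,Xp,fp),\qquad(b-1)(p,q,r)=(0,Yp,gp).\]
By (5) there are at least $2^{1080u^2+540u^2}$ choices for each $K$. Every such $B$ has dimension $78u$, is annihilated by $(a-1)(b-1)$, and satisfies $\dim B^V\ge48u$.

If $T\not\le[B,\Gamma]$, then some $\Gamma$-homomorphism $\mu:B\to\F_2$ has a non-zero restriction $\nu$ to $T$. There are fewer than $2^{9u}$ possibilities for $\nu$. For each of them the pair $(\nu f,\nu g)$ is uniformly distributed over $2^{60u}$ values. However, $\mu$ kills $[B,\Gamma]$, so this pair is determined by the restriction of $\mu$ to the second copy of $E$, which allows at most $2^{30u}$ values. Hence at least half of our choices have $T\le[B,\Gamma]$. We keep only these, so that $B$ is generated by $30k$ elements.

Next we bound the number of choices giving a module isomorphic to a fixed $B$. Such a choice is determined by the following data:
\begin{itemize}
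\item a submodule $T'\cong T$ of $B$, which also determines $K\cong B/T'$;
\item isomorphisms $T\to T'$ and $K\to B/T'$;
\item a linear section $B/T'\to B$.
\end{itemize}
The largest submodule of $B$ on which $V$ acts trivially has dimension at most $18u+60k$, so there are $2^{O(uk)}$ possibilities for $T'$. There are at most $2^{162u^2+O(uk)}$ pairs of isomorphisms, since $K$ has $30k$ generators, and there are $2^{1080u^2}$ sections. The logarithm of the number of non-isomorphic modules $B$ is therefore at least
\[(450+1620-162-1080)u^2-O(uk)=828u^2-O(uk).\]

{\sl Stage 3.} Consider the module with basis $v_i,p_i,q_i,w_i$ $(1\le i\le\ell)$, where
\[(a-1)v_i=p_i,\quad(b-1)v_i=q_i,\quad(t-1)p_i=v_{i+1},\quad(t-1)q_i=w_i .\]
Here $v_{\ell+1}=0$, and $a-1$, $b-1$ and $t-1$ send all other basis vectors to $0$. This module is generated by $v_1$ and annihilated by $I^{2\ell+1}$. Let $Z$ be the direct sum of $8k$ copies of it, so $\dim Z=32u$. As a $V$-module, $Z$ is the sum of $8u$ copies of $\F_2$ and $8u$ copies of $U=\F_2V/\F_2(a-1)(b-1)$.

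Let $B$ be as in Stage~2. We have $\dim Z^1(V,B)\ge\dim\Hom(V,B^V)\ge96u$. Since $(a-1)(b-1)B=0$, the exact sequence $0\to\F_2\to\F_2V\to U\to0$ gives $\Hom_V(U,B)\cong B$ and $\Ext^1_{\F_2V}(U,B)\cong B^V$. Hence
\[\dim Z^1(V,\Hom_{\F_2}(U,B))=2\dim B+\dim B^V\ge204u .\]
The space $W=\Hom_{\F_2}(Z,B)$ has dimension $2496u^2$, so (5) gives
\[\dim\Ext^1_{\F_2\Gamma}(Z,B)\ge8u(96u+204u)+\tfrac12\dim W-\dim W=1152u^2 .\]

Every extension $A$ of $Z$ by $B$ has dimension $110u$, is generated by $38k$ elements, and is annihilated by $I^{4\ell+3}$. Given $A$, the isomorphism class of $B$ and the extension class are determined by an epimorphism $A\to Z$ and an isomorphism from $B$ to its kernel. Since $A$ and $B$ have $O(k)$ generators, there are only $2^{O(uk)}$ such pairs. As $828+1152=1980$, the result follows. \hfill$\square$

\begin{thm}
The number $N(n)$ of nilpotent regular maps with at most $2^n$ flags is at least $2^{(9/55-o(1))n^2}$.
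\end{thm}

\noindent{\sl Proof.} Fix $\ell\ge3$, and let $k=\lfloor n/(110\ell+3800)\rfloor$. For large $n$, Lemma~6.1 gives a normal subgroup $M_0$ of index at most $2^{3800k}$ which maps onto each module $A$ of Lemma~6.2. The kernel $M$ is normal in $\Gamma$, of $2$-power index at most $2^n$. Non-isomorphic modules $A\cong M_0/M$ give distinct subgroups $M$. Hence
\[\liminf_{n\to\infty}\frac{\log N(n)}{n^2}\ge\frac{1980\ell^2-O(\ell)}{(110\ell+3800)^2}.\]
As $\ell\to\infty$ the right-hand side tends to $1980/12100=9/55$. \hfill$\square$

\section{The proportion of maps in class III}

Since $9/55-9/56=9/3080$, Theorems~4.1, 5.4 and~6.3 give our main result.

\begin{thm}
There are $2^{\Theta(n^2)}$ nilpotent maps in class~III with at most $2^n$ flags. Among all nilpotent regular maps with at most $2^n$ flags, the proportion in class~III or~IV is at most $2^{-(9/3080-o(1))n^2}$. In particular, almost no nilpotent regular map admits a triality. \hfill$\square$
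\end{thm}

The same conclusions hold if we count maps on closed surfaces, without free edges, subject to $-2^n\le\chi<0$. Indeed, the valencies of a nilpotent map are powers of $2$, so if $\chi<0$ then (1) gives $4|\chi|\le|G|\le16|\chi|$. The maps in Theorems~4.1 and~6.3 have $\chi<0$ for large $n$, because their valencies tend to infinity.

Lubotzky's theorem~\cite{Lub} states that a finitely generated group has at most $x^{O(\log x)}$ normal subgroups of index at most $x$. Combining it with Theorem~4.1, we obtain the following, with no restriction on the automorphism group.

\begin{cor}
The number of regular maps in class~III with at most $x$ flags is $x^{\Theta(\log x)}$, as is the number of all regular maps with at most $x$ flags. \hfill$\square$
\end{cor}

We do not claim that either $9/55$ or $9/56$ is best possible. Nor do our bounds show that class~I outnumbers class~II, or that class~III outnumbers class~IV. The main remaining problem is to extend Theorem~7.1 to all finite regular maps. Lemma~5.1 and the lower bounds need no change for this. What is missing is a replacement for Proposition~5.3, whose proof depends on the lower central series.

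\end{document}
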